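\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\title{Failure of multiple recurrence for ergodic distal transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\eps{\epsilon}
\def\ol{\overline}

\begin{document}

\begin{abstract}
We construct three ergodic distal transformations $T_1,T_2,T_3$ of a probability space and a set $A$ of positive measure such that $A\cap T_1^{-n}A\cap T_2^{-n}A\cap T_3^{-n}A$ is empty for every $n\neq0$. Thus distality cannot replace commutativity in the multiple recurrence theorem of Furstenberg and Katznelson, although it can in topological dynamics.

The transformations are conjugates of a single system, obtained from the dyadic odometer by two compact group extensions. The conjugacies are chosen so that three random series cancel almost perfectly at every time except time zero. The case of two distal transformations is not settled here.
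\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout this paper, a \emph{transformation} is an invertible measure-preserving map of a standard probability space $(X,\mu)$. Let us call transformations $T_1,\dots,T_k$ \emph{multiply recurrent} if for every set $A$ of positive measure there exists $n\geq1$ with
\[\mu(A\cap T_1^{-n}A\cap\dots\cap T_k^{-n}A)>0.\]
Furstenberg and Katznelson \cite{FK} proved that commuting transformations have this property, and Leibman \cite{Le} extended their theorem to transformations that generate a nilpotent group. Some hypothesis is needed. Furstenberg \cite[p.~40]{Fu} gave a counterexample consisting of a Bernoulli shift and one of its conjugates, and Bergelson and Leibman \cite{BL} showed that multiple recurrence fails for some action of every finitely generated solvable group of exponential growth.

One can still hope to trade the hypothesis on the group for a hypothesis on the individual transformations. Frantzikinakis and Host \cite{FH} did this for the iterates $T^n$ and $S^{p(n)}$, where $p$ is an integer polynomial of degree at least $2$ with $p(0)=0$: they proved recurrence and mean convergence assuming only that $T$ has zero entropy. They asked what happens when both iterates are $n$, and pointed out that they could not answer this even for certain distal systems. Zero entropy has since turned out to be insufficient. Counterexamples to convergence were given by Huang, Shao and Ye \cite{HSY} and by Austin \cite{Au}, and counterexamples to recurrence by Kosloff and Sanadhya \cite{KS}.

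Our subject is recurrence in the distal case. An ergodic system is \emph{distal} if it can be built from the one-point system by isometric extensions and inverse limits. The only isometric extensions we shall meet are \emph{compact group extensions} $(y,g)\mapsto(Ty,\kappa(y)g)$, where $g$ ranges over a compact metrizable group with its Haar measure and $\kappa$ is measurable.

There is a good reason to expect distal transformations to be multiply recurrent whether or not they commute. A product of distal homeomorphisms of compact metric spaces is distal, and every point of a distal homeomorphism is recurrent. So if $T_1,\dots,T_k$ are distal homeomorphisms of one such space, then for every point $x$ and every neighbourhood $U$ of $x$ there is an $n\geq 1$ such that all the points $T_i^nx$ lie in $U$. Moreover, Lindenstrauss \cite{Li} proved that every ergodic distal system is isomorphic to a distal homeomorphism with an invariant measure. Nevertheless, the expectation is wrong.

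\begin{theorem}\label{main}
There exist ergodic distal transformations $T_1,T_2,T_3$ of a standard probability space $(X,\mu)$, and a set $A$ with $\mu(A)>1/600$, such that
\[A\cap T_1^{-n}A\cap T_2^{-n}A\cap T_3^{-n}A=\emptyset\]
for every integer $n\neq0$. All three transformations are isomorphic to one system, which is obtained from the dyadic odometer by two successive compact group extensions.
\end{theorem}

As far as we know, this is the first counterexample to multiple recurrence for ergodic distal transformations, however many of them are allowed. It falls short of answering the distal case of the question in \cite{FH}, which concerns two transformations. We comment on this in the final section.

We shall deduce Theorem \ref{main} from a statement about sums of functions.

\begin{theorem}\label{sums}
There exist transformations $T_1,T_2,T_3$ of the kind described in Theorem \ref{main}, real functions $f_1,f_2,f_3\in L^2(\mu)$, and a set $X_0$ with $\mu(X_0)\geq 19/20$, such that every $x\in X_0$ satisfies
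\[|f_1(x)+f_2(x)+f_3(x)|=1\]
and
\[\sum_{n\neq0}|f_1(T_1^nx)+f_2(T_2^nx)+f_3(T_3^nx)|^2\leq\frac1{16}.\]
\end{theorem}

Here is the idea. Each $f_s$ is a convergent series of independent random signs. Under $T_s$, each sign changes according to a rule that is determined by a point of a Cantor set, which we think of as its frequency. As in Furstenberg's example, we are free to conjugate, and this lets us look at the signs at time zero before deciding which terms of the three series are to share a frequency. We use this freedom to cancel a term of one series against two terms of half the size, one from each of the other series. That leaves two terms uncancelled, and we treat them in the same way. In the limit, what remains is an average of a huge number of signs. They all agree at time zero, but at any other time about half of them have changed.

Section 2 contains the finite form of this cancellation. The remaining difficulty is to find an ergodic distal system in which frequencies can be rearranged freely enough. We do this in Section 3, using the automorphism group of a rooted tree, and we combine the two ingredients in Sections 4 and 5. Apart from standard facts, the only result we quote is a theorem of Zimmer on the existence of ergodic cocycles.

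\section{Spreading out a weight}

The next lemma provides three weight functions that add up to zero. It says that once the weights have been multiplied by a typical sequence of signs, they can be rearranged so as to turn a point mass into an average over $2^R$ points. We regard the indices $1,2,3$ as residues modulo $3$.

\begin{lemma}\label{spread}
Let $R\geq1$ and $m\geq2$ be integers. There exist a set $\Sigma$ of even size at most $3m2^R$ with a distinguished element $0$, and functions $a_1,a_2,a_3:\Sigma\to\R$ with
\[a_s(0)=0,\qquad a_1+a_2+a_3=0,\qquad \sum_{i\in\Sigma}a_s(i)^2\leq m,\]
such that all but a proportion at most $2^{R+3-m}$ of the functions $\sigma:\Sigma\setminus\{0\}\to\{\pm1\}$ have the following property.

For every $o\in\{1,2,3\}$ and $\eps\in\{\pm1\}$ there are permutations $\pi_1,\pi_2,\pi_3$ of $\Sigma$, a set $L\subset\Sigma\setminus\{0\}$ of size $2^R$, and for each $l\in L$ an index in $\{1,2,3\}$, called the \emph{owner} of $l$, such that
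\begin{enumerate}
\item[(i)] $\pi_o(0)=0$;
\item[(ii)] if $\pi_s(i)\in L$ and $s$ is not the owner of $\pi_s(i)$, then $a_s(i)=0$;
\item[(iii)] for every function $h:\Sigma\to\R$,
\[\eps h(0)+\sum_{s=1}^3\sum_{i\neq0}a_s(i)\sigma(i)h(\pi_s(i))=\eps2^{-R}\sum_{l\in L}h(l).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take disjoint blocks $B(r,t,k)$ of size $m$, where $0\leq r<R$, $1\leq t\leq2^r$ and $k\in\{1,2,3\}$. Let $\Sigma$ consist of these blocks, the element $0$, and one more element if that is needed to make the size even. Then $|\Sigma|\leq2+3m(2^R-1)\leq3m2^R$. On $B(r,t,k)$ set
\[a_k=0,\qquad a_{k+1}=2^{-r-1},\qquad a_{k+2}=-2^{-r-1},\]
and let all three functions vanish outside the blocks. They sum to zero, and
\[\sum_ia_s(i)^2=\sum_{r=0}^{R-1}2^r\cdot2m\cdot4^{-r-1}\leq m.\]
The proportion of $\sigma$ that are constant on some block is at most $3\cdot2^R\cdot2^{1-m}\leq2^{R+3-m}$. Let us fix a $\sigma$ that is constant on no block, together with $o$ and $\eps$.

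For $r=0,1,\dots,R$ we shall construct permutations and a set $L_r$ of size $2^r$, with owners, that satisfy (i), (ii) and (iii) with $L_r$ and $r$ in place of $L$ and $R$. In addition, every element of a block $B(r',t,k)$ with $r'\geq r$ will lie outside $L_r$ and be fixed by all three permutations. For $r=0$ we take the identity permutations and $L_0=\{0\}$, with owner $o$. Then (ii) holds because $a_s(0)=0$, and (iii) holds because $a_1+a_2+a_3=0$.

Suppose that we have reached stage $r<R$, and enumerate $L_r$. Let $l$ be its $t$th element and let $k$ be the owner of $l$. Choose $p,q\in B(r,t,k)$ with $\sigma(p)=-\eps$ and $\sigma(q)=\eps$, so that
\[a_{k+1}(p)\sigma(p)=a_{k+2}(q)\sigma(q)=-\eps2^{-r-1}.\]
Replace $\pi_{k+1}$ by $(l\ p)\circ\pi_{k+1}$ and $\pi_{k+2}$ by $(l\ q)\circ\pi_{k+2}$. By (ii), the elements that these two permutations used to send to $l$ have weight zero. The left-hand side of (iii) therefore changes by
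\[-\eps2^{-r-1}\bigl(h(l)-h(p)\bigr)-\eps2^{-r-1}\bigl(h(l)-h(q)\bigr).\]
In other words, the term $\eps2^{-r}h(l)$ on the right-hand side is replaced by $\eps2^{-r-1}(h(p)+h(q))$.

We do this for every $t$. Transpositions that belong to different values of $t$ are disjoint, so the changes do not interfere with each other. Let $L_{r+1}$ consist of all the elements $p$ and $q$ that were chosen. Then (iii) holds at stage $r+1$.

In the notation above, give $p$ the owner $k+2$ and $q$ the owner $k+1$. The element that $\pi_k$ sends to $p$ is $p$ itself, and $a_k(p)=0$. The element that $\pi_{k+1}$ now sends to $p$ is the one it used to send to $l$, and $a_{k+1}$ vanishes there. This verifies (ii) at $p$, and the argument at $q$ is the same.

Finally, $0$ belongs to $L_r$ only when $r=0$, and at that step we do not alter $\pi_o$. So (i) is preserved as well, and we can take $L=L_R$.
\end{proof}

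We shall apply the lemma infinitely many times. For $j\geq1$ set
\[R_j=10j,\qquad S_j=R_1+\dots+R_j=5j(j+1),\qquad m_j=2S_j,\]
and let $S_0=0$. Write $\Sigma_j$ and $a_{s,j}$ for the set and the weights given by Lemma \ref{spread} with $R=R_j$ and $m=m_j$. We call a function $\sigma:\Sigma_j\setminus\{0\}\to\{\pm1\}$ \emph{good} if it has the property stated there. For each good $\sigma$ and each $o$ and $\eps$, we fix a choice of the permutations, the set $L$ and the owners.

\section{A distal system built on a tree}

Let $V_j=\Sigma_1\times\dots\times\Sigma_j$, with $V_0$ consisting of the empty word. These sets are the levels of a rooted tree, in which the children of $v\in V_{j-1}$ are the words $vi$ with $i\in\Sigma_j$. Its boundary is $\Omega=\prod_{j\geq1}\Sigma_j$.

Let $W$ be the automorphism group of the rooted tree. This is a compact metrizable group, and it acts on $\Omega$. An element $w\in W$ is specified by a permutation $w_v$ of $\Sigma_j$ for each $j$ and each $v\in V_{j-1}$, through the formula $w(vi)=w(v)w_v(i)$. Under Haar measure, the permutations $w_v$ are independent and uniformly distributed.

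Let us call a function $h:\Omega\to\{\pm1\}$ \emph{balanced at level $j$} if it depends only on the first $j$ coordinates and, regarded as a function on $V_j$, sums to zero over the children of every vertex in $V_{j-1}$. If $h$ is balanced at level $j$, then so is $h\circ w$ for every $w\in W$.

\begin{lemma}\label{haar}
Let $h$ be balanced at level $j$ and let $w$ be a Haar-random element of $W$.
\begin{enumerate}
\item[(i)] If $u_1,\dots,u_k\in V_j$ have distinct parents, then, conditional on the action of $w$ on $V_{j-1}$, the signs $h(wu_1),\dots,h(wu_k)$ are independent and have mean zero.
\item[(ii)] If $L$ is a non-empty subset of $V_j$, then $\E_w|\E_{u\in L}h(wu)|^2\leq1/|L|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because the permutations $w_v$ with $v\in V_{j-1}$ are uniform, independent of each other, and independent of the action on $V_{j-1}$.

For (ii), we expand the square. The diagonal terms contribute $1/|L|$. If $u$ and $u'$ have different parents, then $\E_wh(wu)h(wu')=0$ by (i). If they are different children of the same parent, then we are sampling twice without replacement from a set of signs with sum zero, so $\E_wh(wu)h(wu')=-1/(|\Sigma_j|-1)<0$.
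\end{proof}

Let $Z$ be the group of $2$-adic integers with its Haar measure. The dyadic odometer is the ergodic rotation $z\mapsto z+1$ of $Z$. For the first extension we use the following result \cite{Zi}.

\begin{theorem}[Zimmer]
Every ergodic transformation of a non-atomic standard probability space has an ergodic compact group extension by any given compact metrizable group.
\end{theorem}

Thus we may fix a measurable map $\kappa:Z\to W$ such that $(z,w)\mapsto(z+1,\kappa(z)w)$ is ergodic on $Z\times W$. From now on we discard the ordinary integers from $Z$, since they form an invariant null set.

Now let us describe the second extension. For a word $v$, write $\ol v=v000\dots\in\Omega$. Let $\Omega_0$ be the countable set of all points of this form, and write $\ol0$ for the zero sequence. Every other point of $\Omega_0$ can be written uniquely as $\ol{vi}$ with $v\in V_{j-1}$ and $i\in\Sigma_j\setminus\{0\}$ for some $j\geq1$. We say that such a point has \emph{level} $j$, and that $\ol0$ has level $0$. Let $\Theta$ be the compact group $\{\pm1\}^{\Omega_0}$.

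Since $|\Sigma_j|$ is even, we can choose $g_j:\Sigma_j\to\{\pm1\}$ with sum zero. For $z\in Z$ let $j(z)$ be one more than the $2$-adic valuation of $z$, and for $\omega\in\Omega$ set
\[c(z,\omega)=g_{j(z)}(\omega_{j(z)}).\]
Our space is $X=Z\times W\times\Theta$, with the product $\mu$ of the Haar measures, and our transformation is
\[T(z,w,\theta)=(z+1,\kappa(z)w,\theta'),\qquad\text{where }\theta'(\omega)=\theta(\omega)c(z,w\omega).\]
It is obtained from the odometer by two compact group extensions. In the language of the introduction, $w\omega$ is the frequency of the sign $\theta(\omega)$.

For every integer $n$ we have
\begin{equation}\label{iterate}
T^n(z,w,\theta)=\bigl(z+n,\ \kappa_n(z)w,\ \omega\mapsto\theta(\omega)c_n(z,w\omega)\bigr).
\end{equation}
Here $\kappa_0(z)$ is the identity, $\kappa_{t+1}(z)=\kappa(z+t)\kappa_t(z)$ for all $t\in\Z$, and
\[c_n(z,\omega)=\prod_{t\in I_n}c(z+t,\kappa_t(z)\omega),\]
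where $I_n=\{0,\dots,n-1\}$ if $n\geq0$ and $I_n=\{n,\dots,-1\}$ if $n<0$. In particular, $c_0=1$. The reason for our choice of $c$ is the next lemma.

\begin{lemma}\label{balanced}
For every $n\neq0$ and every $z$, the function $c_n(z,\cdot)$ is balanced at some level $j$ with $2^j>|n|$.
\end{lemma}

\begin{proof}
Let $j$ be the maximum of $j(z+t)$ over $t\in I_n$. If $2^k\leq|n|<2^{k+1}$, then one of the numbers $z+t$ is divisible by $2^k$, so $j\geq k+1$ and $2^j>|n|$.

The maximum is attained only once. Indeed, if $t<t'$ both attained it, then $t'-t$ would be divisible by $2^j$. It would follow that $t+2^{j-1}\in I_n$, and this is impossible because $z+t+2^{j-1}$ is divisible by $2^j$.

So exactly one factor in the definition of $c_n(z,\cdot)$ is balanced at level $j$, and all the others depend only on the first $j-1$ coordinates. The product is therefore balanced at level $j$.
\end{proof}

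\begin{proposition}\label{ergodic}
The transformation $T$ is ergodic, and hence distal.
\end{proposition}

\begin{proof}
For a finite set $C\subset\Omega_0$, write $\chi_C(\theta)=\prod_{\omega\in C}\theta(\omega)$. Then $L^2(X)$ is the orthogonal sum of the spaces $\chi_CL^2(Z\times W)$. Since the system on $Z\times W$ is ergodic, it is enough to prove that the invariant functions are orthogonal to $\chi_CL^2(Z\times W)$ whenever $C\neq\emptyset$.

Let $F=\chi_C\phi$, where $\phi(z,w)$ is bounded and depends on $w$ only through its action on $V_d$ for some $d$. Such functions are dense in $\chi_CL^2(Z\times W)$. By increasing $d$, we may assume that any two elements of $C$ differ in their first $d$ coordinates. By \eqref{iterate},
\[\langle F\circ T^n,F\rangle=\int\phi(z+n,\kappa_n(z)w)\,\ol{\phi(z,w)}\prod_{\omega\in C}c_n(z,w\omega)\,dw\,dz.\]
Suppose that $|n|\geq2^d$ and fix $z$. By Lemma \ref{balanced}, $c_n(z,\cdot)$ is balanced at some level $j\geq d+1$. If we condition on the action of $w$ on $V_{j-1}$, then both factors involving $\phi$ become constant, while the product over $C$ has mean zero by Lemma \ref{haar}(i).

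Thus $\langle F\circ T^n,F\rangle=0$ for all large $n$. By the mean ergodic theorem, $F$ is orthogonal to the invariant functions.
\end{proof}

\section{Three conjugates of the system}

We now apply Lemma \ref{spread} repeatedly down the tree. Fix $\xi\in\Theta$ and let $\eps=\xi(\ol0)$. For $u\in V_{j-1}$, define $\sigma_u:\Sigma_j\setminus\{0\}\to\{\pm1\}$ by $\sigma_u(i)=\xi(\ol{ui})$.

We shall declare some vertices to be \emph{live} and give each of them an owner. We shall also attach to every $u\in V_{j-1}$ three permutations $\pi_{1,u},\pi_{2,u},\pi_{3,u}$ of $\Sigma_j$. The root is live, with owner $1$, and we continue according to the following rules.
\begin{itemize}
\item Suppose that $u$ is live with owner $o$ and that $\sigma_u$ is good. Then the $\pi_{s,u}$ are the permutations given by Lemma \ref{spread} for $\sigma_u$, $o$ and $\eps$. The live children of $u$ are the words $ul$ with $l$ in the corresponding set $L$, and $ul$ has the same owner as $l$.
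\item In every other case, the $\pi_{s,u}$ are all the identity and $u$ has no live children.
\end{itemize}
From now on, $L_j$ denotes the set of live vertices in $V_j$. Then $|L_j|\leq2^{S_j}$, and $L_j$ is determined by the values of $\xi$ at points of level at most $j$.

Let us call $\xi$ \emph{regular} if $\sigma_u$ is good for every live vertex $u$. In that case every element of $L_{j-1}$ has exactly $2^{R_j}$ live children, so $|L_j|=2^{S_j}$.

\begin{lemma}\label{regular}
A random $\xi\in\Theta$ is regular with probability at least $99/100$.
\end{lemma}

\begin{proof}
For each $u\in V_{j-1}$, the function $\sigma_u$ is uniformly distributed and independent of $L_{j-1}$. Therefore the probability that $\xi$ is not regular is at most
\[\sum_{j\geq1}2^{S_{j-1}}2^{R_j+3-m_j}=\sum_{j\geq1}2^{3-S_j}<\frac1{100}.\qedhere\]
\end{proof}

For $s=1,2,3$, define an automorphism $p_s=p_s^\xi\in W$ recursively by
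\[p_s(vi)=u\,\pi_{s,u}(i),\qquad\text{where }u=p_s(v),\]
and define $\theta_s=\theta_s^\xi\in\Theta$ by
\[\theta_s(\ol0)=\eps,\qquad\theta_s(\ol{vi})=\sigma_{p_s(v)}(i)\quad(i\neq0).\]

\begin{lemma}\label{conjugacy}
For each $s$, the map $\Phi_s(z,w,\xi)=(z,wp_s^\xi,\theta_s^\xi)$ is an invertible measure-preserving map of $X$.
\end{lemma}

\begin{proof}
The action of $p_s^\xi$ on $V_{j-1}$ is determined by the values of $\xi$ at levels less than $j$. So the values of $\theta_s^\xi$ at level $j$ are obtained from those of $\xi$ at level $j$ by a permutation of coordinates that depends only on the lower levels. By induction, $\xi\mapsto\theta_s^\xi$ induces a bijection on the finite set of sign patterns on levels $0,\dots,j$, for every $j$. It is therefore a measure-preserving homeomorphism of $\Theta$.

The map $\xi\mapsto p_s^\xi$ is continuous, and for each $\xi$ the map $w\mapsto wp_s^\xi$ is a bijection of $W$ that preserves Haar measure. The result follows from Fubini's theorem.
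\end{proof}

Our three transformations are
\[T_s=\Phi_s^{-1}T\Phi_s\qquad(s=1,2,3).\]
By Proposition \ref{ergodic}, they are ergodic and distal.

Lemma \ref{spread} matches up vertices of the tree, but for two terms to cancel at all times their frequencies must agree as points of $\Omega$. This is why we kept track of owners.

\begin{lemma}\label{rays}
We have $p_1(\ol0)=\ol0$. Furthermore, if $v\in V_{j-1}$, $u=p_s(v)$ and $a_{s,j}(i)\neq0$, then
\[p_s(\ol{vi})=\ol{u\,\pi_{s,u}(i)}.\]
\end{lemma}

\begin{proof}
Let $v'$ be any vertex such that $u'=p_s(v')$ is either not live, or live with owner $s$. Then $\pi_{s,u'}(0)=0$, either because $\pi_{s,u'}$ is the identity or by Lemma \ref{spread}(i). The vertex $u'0$ is not live, so neither is any of its descendants, and the permutations attached to all these vertices are the identity. It follows that $p_s(\ol{v'})=\ol{u'}$.

For the first assertion we apply this to the root, which has owner $1$. For the second we apply it to $v'=vi$, as we may by Lemma \ref{spread}(ii).
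\end{proof}

It remains to define the functions. For $j\geq1$ let
\[F_{s,j}(\theta)=2^{-S_{j-1}}\sum_{v\in V_{j-1}}\ \sum_{i\in\Sigma_j\setminus\{0\}}a_{s,j}(i)\,\theta(\ol{vi}).\]
Also let $F_{1,0}(\theta)=\theta(\ol0)$ and $F_{2,0}=F_{3,0}=0$. We regard these as functions on $X$. The signs in the sum are orthonormal, so
\[\|F_{s,j}\|_2^2\leq4^{-S_{j-1}}|V_{j-1}|\,m_j\leq m_j\prod_{l=1}^{j-1}3m_l2^{-R_l}\leq m_j16^{-(j-1)},\]
where we have used the inequality $30l(l+1)2^{-10l}\leq1/16$. Hence $\sum_j\|F_{s,j}\|_2<\infty$, and the series $F_s=\sum_{j\geq0}F_{s,j}$ converges in $L^2$ and almost everywhere. We set
\[f_s=F_s\circ\Phi_s.\]

The following identity is the purpose of the whole construction.

\begin{proposition}\label{telescope}
For almost every $x=(z,w,\xi)$ with $\xi$ regular, and for every $n\in\Z$,
\[\sum_{s=1}^3f_s(T_s^nx)=\xi(\ol0)\lim_{j\to\infty}\E_{u\in L_j}\,c_n(z,w\ol u).\]
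\end{proposition}

\begin{proof}
We have $f_s(T_s^nx)=F_s(T^n\Phi_sx)$, and for almost every $x$ the series for $F_s$ converges at all the points $T^n\Phi_sx$. Fix such an $x$ with $\xi$ regular, fix $n$, and write
\[H(\omega)=c_n(z,w\omega),\qquad M_j=\E_{u\in L_j}H(\ol u).\]
By \eqref{iterate}, the third coordinate of $T^n\Phi_sx$ is the function $\omega\mapsto\theta_s(\omega)H(p_s\omega)$. So Lemma \ref{rays} gives
\[\sum_{s=1}^3F_{s,0}(T^n\Phi_sx)=\eps H(\ol0)=\eps M_0.\]

Now let $j\geq1$. For each $s$ we substitute $u=p_s(v)$ in the definition of $F_{s,j}$ and use Lemma \ref{rays} again. This gives
\[\sum_{s=1}^3F_{s,j}(T^n\Phi_sx)=2^{-S_{j-1}}\sum_{u\in V_{j-1}}\left(\sum_{s=1}^3\sum_{i\neq0}a_{s,j}(i)\sigma_u(i)H\bigl(\ol{u\,\pi_{s,u}(i)}\bigr)\right).\]
If $u$ is not live, then the three permutations are the identity, and the expression in brackets vanishes because $a_{1,j}+a_{2,j}+a_{3,j}=0$.

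If $u$ is live, then $\sigma_u$ is good, since $\xi$ is regular. We apply Lemma \ref{spread}(iii) to the function $h(i)=H(\ol{ui})$, noting that $h(0)=H(\ol u)$. It tells us that the expression in brackets equals
\[\eps\Bigl(2^{-R_j}\sum_{l:\,ul\in L_j}H(\ol{ul})-H(\ol u)\Bigr).\]
Summing over $u$, we find that $\sum_sF_{s,j}(T^n\Phi_sx)=\eps(M_j-M_{j-1})$. The sum over $j$ telescopes, and the proposition is proved.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{sums}}

\begin{proof}[Proof of Theorem \ref{sums}]
Write $D_n(x)=\sum_sf_s(T_s^nx)$. Let $X_1$ be the set of $x=(z,w,\xi)$ such that $\xi$ is regular and the conclusion of Proposition \ref{telescope} holds. By Lemma \ref{regular}, $\mu(X_1)\geq99/100$. Since $c_0=1$, we have $D_0(x)=\xi(\ol0)=\pm1$ on $X_1$.

Now let $n\neq0$, say $2^k\leq|n|<2^{k+1}$, and fix $z$ and a regular $\xi$. By Lemma \ref{balanced}, the function $h=c_n(z,\cdot)$ is balanced at some level $j\geq k+1$. In particular, it depends only on the first $j$ coordinates. All the vertices of $L_j$ have the same number of live descendants at each later level, so the averages in Proposition \ref{telescope} are constant from the $j$th onwards. Thus on $X_1$ we have
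\[|D_n(z,w,\xi)|=|\E_{u\in L_j}h(wu)|.\]
Neither $h$ nor $L_j$ depends on $w$. By Lemma \ref{haar}(ii), the mean square of the right-hand side over $w$ is at most $2^{-S_j}\leq2^{-S_{k+1}}$.

There are $2^{k+1}$ integers $n$ with $2^k\leq|n|<2^{k+1}$, so
\[\int_{X_1}\sum_{n\neq0}|D_n|^2\,d\mu\leq\sum_{k\geq0}2^{k+1-S_{k+1}}<\frac1{500}.\]
Let $X_0$ be the subset of $X_1$ on which $\sum_{n\neq0}|D_n|^2\leq1/16$. By Markov's inequality,
\[\mu(X_0)\geq\frac{99}{100}-\frac{16}{500}>\frac{19}{20}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Partition $X_0$ into $512$ sets according to the residues modulo $8$ of the three integers $\lfloor4f_s(x)\rfloor$. Let $A$ be one of largest measure, so that $\mu(A)\geq19/(20\cdot512)>1/600$.

Suppose that $n\neq0$ and that $x$, $T_1^nx$, $T_2^nx$ and $T_3^nx$ all belong to $A$. Then each of the numbers $f_s(T_s^nx)-f_s(x)$ is at distance less than $1/4$ from an even integer. Their sum $D_n(x)-D_0(x)$ is therefore at distance less than $3/4$ from an even integer. But $x\in X_0$, so $D_0(x)=\pm1$ and $|D_n(x)|\leq1/4$, which shows that this distance is at least $3/4$. This contradiction proves the theorem.
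\end{proof}

\section{Remarks}

By repeating one of the transformations, we see that multiple recurrence can fail for $k$ ergodic distal transformations for every $k\geq3$. We do not know whether it can fail for $k=2$.

The third transformation is used in Lemma \ref{spread}, where a term of size $2^{-r}$ is cancelled by two terms of size $2^{-r-1}$. Two different signs of one transformation cannot have the same frequency, since their product would be a non-constant invariant function. With only two transformations, a term could therefore be cancelled only by a single term of the same size. The weights would never decrease, and the series defining the $f_s$ would not converge. This explains why our construction needs three transformations, but it is not a proof that two are always multiply recurrent.

Our system is built in three steps, and both of the groups $W$ and $\Theta$ are infinite products. In particular, the construction says nothing about the skew products on the two-dimensional torus that are singled out in \cite{FH}. It would be interesting to know whether Theorem \ref{main} remains true if each $T_s$ is required to be a single compact group extension of a rotation.

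\end{document}
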